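\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,fullpage}
\usepackage[noend]{algorithmic}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\caA}{\mathcal{A}}
\newcommand{\caB}{\mathcal{B}}
\newcommand{\caP}{\mathcal{P}}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\Var}{\mathop{\mathbf{Var}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\iunit}{\sqrt{-1}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\nchi}{\widetilde{\chi}}

\title{Testing Irreducible Characters and Unitary Equivalence\\ with Few Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Let $G$ be a finite group.
  We show that $O(\epsilon^{-2}\log(1/\epsilon))$ queries suffice to test whether a bounded function $f:G\to\bbC$ is proportional to an irreducible character or $\epsilon$-far from this property in the $L_2$ norm.
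  The previous bound, due to Oono and Yoshida, was $O(\epsilon^{-8}\log^2(1/\epsilon))$.
  We prove that $\Omega(\epsilon^{-2})$ queries are necessary, and we match this lower bound when $\|f\|_2\geq\epsilon^{1/5}$.
  We also show that no constant-query tester for this property has one-sided error.
  For functions whose values are $d$ by $d$ matrices, we reduce the cost of testing unitary equivalence to a known function from $(d^{3/2}/\epsilon)^{O(d^2)}$ to $O(d+\epsilon^{-2})$ queries, which is optimal for $\epsilon\leq d^{-1/2}$.
  When both functions must be queried, the query complexity is $\Theta(d/\epsilon^2)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{tester} for a property of functions~\cite{BLR,RS} receives a parameter $\epsilon>0$ and query access to a function $f$.
With probability at least $2/3$, it must accept if $f$ has the property, and reject if $f$ is \emph{$\epsilon$-far} from it, meaning at distance at least $\epsilon$ from every function that has it.
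The tester has \emph{one-sided error} if it never rejects a function with the property.

Oono and Yoshida~\cite{OY} studied this problem for functions on an arbitrary finite group $G$, and we work in their model.
Let $\bbD$ be the closed unit disk, and let $\bbD(d)$ be the set of complex $d$ by $d$ matrices of Frobenius norm at most one, so that $\bbD(1)=\bbD$.
The distance between $f,g:G\to\bbD(d)$ is
\[
  \dist(f,g)=\frac12\sqrt{\E_{x\in G}\|f(x)-g(x)\|_F^2}.
\]
They showed that four properties are testable with a number of queries independent of $G$.
Two of them, conjugate invariance and homomorphism, are testable with $O(1/\epsilon^2)$ queries~\cite{BCLR,OY}.
The bounds for the other two are much larger, and we improve both.

\paragraph{Scalar-valued functions:}
Let $\caP$ be the set of functions $f:G\to\bbD$ of the form $c\chi$, where $c\in\bbC$ and $\chi$ is an irreducible character of $G$.
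Testing $\caP$ is a non-abelian analogue of linearity testing.
The tester of~\cite[Theorem~5.1]{OY} makes $O(\epsilon^{-8}\log^2(1/\epsilon))$ queries.
We prove the following.
\begin{itemize}
\itemsep=0pt
\item $\caP$ is testable with $O(\epsilon^{-2}\log(1/\epsilon))$ queries (Theorem~\ref{the:main}).
\item Under the promise $\|f\|_2\geq\epsilon^{1/5}$, it is testable with $O(\epsilon^{-2})$ queries (Theorem~\ref{the:large-norm}).
\item On every group of order at least $\epsilon^{-2}$, testing $\caP$ takes $\Omega(\epsilon^{-2})$ queries, even under this promise. On some groups, a one-sided error tester needs $\Omega(\log|G|)$ queries (Theorem~\ref{the:lower-character}).
\end{itemize}
Thus the optimal exponent of $1/\epsilon$ is $2$.
We do not know whether the logarithm can be removed for inputs of small norm.

Like the tester of~\cite{OY}, ours checks the classical equation
\begin{equation}\label{eq:functional}
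  f(1)\E_{z\in G}[f(yzxz^{-1})]=f(x)f(y).
\end{equation}
Put $\sigma=\|f\|_2$.
For a far input, the mean square error in~\eqref{eq:functional} can be as small as about $\sigma^2\epsilon^2$, and $\sigma$ can be as small as about $\epsilon$.
So we must examine about $\epsilon^{-4}$ pairs $(x,y)$ while spending no query on most of them.
We form the pairs from two small pools of queried points, in such a way that the first sample of the expectation in~\eqref{eq:functional} is already known.
A stopping rule based on two random walks then finds an error of size $\delta$ with probability $\Omega(\delta^2)$.
When there is no error, its average cost is only $O(\sigma^2\log(1/\epsilon))$.
Reusing the pools creates correlations between pairs.
We control them by showing that the error is large as an operator, and not only in mean square.

\paragraph{Matrix-valued functions:}
Functions $f,g:G\to\bbD(d)$ are \emph{unitary equivalent} if a single unitary matrix $U$ satisfies $f(x)=Ug(x)U^*$ for all $x$.
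For a known $g$, the tester of~\cite[Theorem~6.1]{OY} makes $(d^{3/2}/\epsilon)^{O(d^2)}$ queries.
We prove the following (Theorems~\ref{the:unitary} and~\ref{the:lower-unitary}).
\begin{itemize}
\itemsep=0pt
\item If $g$ is known, then $2d+O(\epsilon^{-2})$ queries suffice, and $\Omega(\sqrt d/\epsilon+\epsilon^{-2})$ are necessary in the worst case.
\item If $g$ must also be queried, then the worst-case query complexity is $\Theta(d/\epsilon^2)$.
\end{itemize}
For a known $g$, the two bounds match when $\epsilon\leq d^{-1/2}$.
This includes the setting of~\cite{OY}, where $d$ is a constant.
For larger $\epsilon$, an at most quadratic gap remains.
The testers of Theorems~\ref{the:large-norm} and~\ref{the:unitary} check exact identities between queried values.
So do the conjugate invariance and homomorphism testers of~\cite{OY}, whereas its tester for unitary equivalence only estimates distances.

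\paragraph{Related work:}
We know of no earlier improvement of the two bounds from~\cite{OY}.
Homomorphism testing on non-abelian groups was analyzed by Ben-Or~\emph{et~al.}~\cite{BCLR}, and more recently, in the low soundness regime, by Mittal and Roy~\cite{MR1,MR2}.
Datta~\emph{et~al.}~\cite{DGKPR} test isomorphism of functions on abelian groups, where the symmetry acts on the domain rather than on the values.

Searching for a pair that violates~\eqref{eq:functional} resembles searching for a biased coin in a large population.
The idea of abandoning a coin when a random walk hits a barrier appears in work of Chandrasekaran and Karp~\cite{CK}, Jamieson, Haas and Recht~\cite{JHR}, and Lee and Valiant~\cite{LV}.
The second of these handles unknown bias and frequency with logarithmic overhead.
Our application also requires the cost of a coin to scale with its variance, which is usually far below one query.
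We obtain this from a formula of Kac~\cite{Kac} (see also Spitzer~\cite{Spitzer}).
The argument with Galois conjugates in Section~\ref{sec:large-norm} is the one in Burnside's classical theorem on zeros of characters.
The lower bounds use standard indistinguishability arguments.

\paragraph{Organization:}
Section~\ref{sec:pre} collects facts on representations and random walks.
Sections~\ref{sec:character} and~\ref{sec:large-norm} give the two testers for $\caP$.
Section~\ref{sec:unitary} treats unitary equivalence, and Section~\ref{sec:lower} proves the lower bounds.

\section{Preliminaries}\label{sec:pre}

Throughout, $0<\epsilon\leq1/5$, and random elements of a finite set are uniform.
We write $[n]=\{1,\ldots,n\}$ and $t^+=\max\{t,0\}$.
For $f,g:G\to\bbC$, let $\langle f,g\rangle=\E_x[f(x)\overline{g(x)}]$ and $\|f\|_2^2=\langle f,f\rangle$.

\subsection{Representation theory}

The facts below can be found in~\cite{Serre}.
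Let $\widehat G$ be a complete set of inequivalent irreducible unitary representations of $G$.
For $\varphi\in\widehat G$, let $d_\varphi$ be its dimension, $\chi_\varphi$ its character, and $\nchi_\varphi=\chi_\varphi/d_\varphi$.
Then $|\nchi_\varphi|\leq1=\nchi_\varphi(1)$.
The characters $\chi_\varphi$ are orthonormal, and
\begin{equation}\label{eq:convolution}
  \E_z[\chi_\varphi(xz)\overline{\chi_\varphi(z)}]=\chi_\varphi(x)/d_\varphi.
\end{equation}

Let $V_\varphi$ be the span of the matrix entries of $\varphi$; it contains $\chi_\varphi$.
The space of functions on $G$ is the orthogonal direct sum of the $V_\varphi$, and we write $f_\varphi$ for the component of $f$ in $V_\varphi$.
Schur's lemma gives $\E_z[\varphi(zxz^{-1})]=\nchi_\varphi(x)I$.
Multiplying on the left by $\varphi(y)$ and taking linear combinations of entries, we get
\begin{equation}\label{eq:schur}
  \E_z[\psi(yzxz^{-1})]=\nchi_\varphi(x)\psi(y)\qquad(\psi\in V_\varphi).
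\end{equation}

\subsection{Random walks}

The next lemma is a form of Kac's formula~\cite{Kac,Spitzer}.
We include a proof.

\begin{lemma}\label{lem:walk}
  Let $X_1,X_2,\ldots$ be i.i.d.\ random variables in $[-1,1]$ with mean $\mu$, and let $S_k=X_1+\cdots+X_k$.
  Let $\theta$ be uniform in $[0,1]$ and independent of them.
  Then $p_k:=\Pr[S_1,\ldots,S_k>\theta]$ equals $\E[S_k^+]/k$.
  In particular, $\Pr[S_k>\theta\text{ for all }k]=\mu^+$, and if $\mu=0$, then $p_k^2\leq\E[X_1^2]/k$.
\end{lemma}
\begin{proof}
  Extend a real sequence of length $k$ periodically, and let $s_0=0,s_1,s_2,\ldots$ be its partial sums.
  We claim that
  \[
    \sum_{i=0}^{k-1}\Bigl(\min_{j\in[k]}(s_{i+j}-s_i)\Bigr)^+=s_k^+.
  \]
  If $s_k\leq0$, every term vanishes because $s_{i+k}-s_i=s_k$.
  Otherwise, put $b_i=\min_{j\geq i}s_j=\min_{i\leq j<i+k}s_j$.
  Since $b_i=\min\{s_i,b_{i+1}\}$, the $i$-th term is $(b_{i+1}-s_i)^+=b_{i+1}-b_i$.
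  The sum is therefore $b_k-b_0=s_k$.

  Apply the claim to $X_1,\ldots,X_k$.
  The $k$ terms have the same distribution, so $\E[(\min_{j\in[k]}S_j)^+]=\E[S_k^+]/k$.
  The left side equals $p_k$ because the minimum is at most $1$.
  The last two assertions follow from $|p_k-\mu^+|\leq\E|S_k/k-\mu|\leq\sqrt{\Var[X_1]/k}$.
\end{proof}

\section{Testing Multiples of Irreducible Characters}\label{sec:character}

This section proves our main result.

\begin{theorem}\label{the:main}
  On every finite group, $\caP$ is testable with $O(\epsilon^{-2}\log(1/\epsilon))$ queries.
\end{theorem}

Fix $f:G\to\bbD$, and put $\sigma=\|f\|_2$ and $g_\varphi=f(1)\nchi_\varphi$.
We call $f$ \emph{$\epsilon$-separated} if $\sigma\geq2\epsilon$ and $\|f-g_\varphi\|_2\geq2\epsilon$ for every $\varphi\in\widehat G$.
The zero function and all $g_\varphi$ belong to $\caP$, so a function that is $\epsilon$-far from $\caP$ is $\epsilon$-separated.
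We do not assume that $f$ is a class function.

\subsection{The error in the functional equation}

Define
\[
  D(x,y)=f(1)\E_z[f(yzxz^{-1})]-f(x)f(y).
\]
By~\eqref{eq:schur},
\begin{equation}\label{eq:defect}
  D(x,y)=\sum_{\varphi\in\widehat G}\bigl(g_\varphi(x)-f(x)\bigr)f_\varphi(y).
\end{equation}
If $f=c\chi_\varphi$, then $f=f_\varphi=g_\varphi$, and so $D=0$.
The expansion~\eqref{eq:defect} is used in~\cite[Lemma~5.4]{OY} to bound the mean square of $D$ from below.
We need a bound of the same order on its operator norm.

\begin{lemma}\label{lem:operator}
  If $f$ is $\epsilon$-separated, then there are $\alpha,\beta:G\to\bbC$ with $\|\alpha\|_2=\|\beta\|_2=1$ such that
  \[
    \Bigl|\E_{x,y}\bigl[D(x,y)\overline{\alpha(x)\beta(y)}\bigr]\Bigr|\geq\frac{\sigma\epsilon}{2}.
  \]
\end{lemma}
\begin{proof}
  Suppose first that $|\langle g_\varphi,f\rangle|<\sigma^2/2$ for all $\varphi$.
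  By~\eqref{eq:defect},
  \[
    \Re\E_{x,y}\bigl[D(x,y)\overline{f(x)f(y)}\bigr]
    =\sum_\varphi\bigl(\Re\langle g_\varphi,f\rangle-\sigma^2\bigr)\|f_\varphi\|_2^2\leq-\frac{\sigma^4}{2}.
  \]
  Hence $\alpha=\beta=f/\sigma$ gives a value of at least $\sigma^2/2\geq\sigma\epsilon$.

  Otherwise, choose $\varphi$ with $|\langle g_\varphi,f\rangle|\geq\sigma^2/2$, and put $h=g_\varphi-f$.
  Since $g_\varphi\in V_\varphi$,
  \[
    \sigma^2/2\leq\|g_\varphi\|_2\|f_\varphi\|_2\leq(\|h\|_2+\sigma)\|f_\varphi\|_2.
  \]
  Take $\alpha=h/\|h\|_2$ and $\beta=f_\varphi/\|f_\varphi\|_2$.
  By~\eqref{eq:defect}, the expectation in the statement equals
  \[
    \|h\|_2\|f_\varphi\|_2\geq\frac{\sigma^2}{2}\cdot\frac{\|h\|_2}{\|h\|_2+\sigma}
    \geq\frac{\sigma^2}{2}\cdot\frac{2\epsilon}{2\epsilon+\sigma}\geq\frac{\sigma\epsilon}{2}.\qedhere
  \]
\end{proof}

\subsection{A single trial}

Algorithm~\ref{alg:trial} examines one pair $(x,y)$.
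It follows two random walks whose common drift is determined by $D(x,y)$.
Running forever is its way of reporting an error, and the tester will cut it off.
We count every evaluation of $f$ in Lines~\ref{line:y}--\ref{line:stop} at $y$, $yz_kxz_k^{-1}$ or $yz'_kx(z'_k)^{-1}$ as a query, even if it repeats an earlier one.

\begin{algorithm}[t!]
  \caption{($\mathrm{Trial}(x,u)$)}
  \label{alg:trial}
  \begin{algorithmic}[1]
    \REQUIRE Elements $x,u\in G$, with $f(1)$, $f(x)$ and $f(u)$ already known.
    \STATE Independently and uniformly, draw $\theta,\theta'\in[0,1]$, $\omega\in\{\pm1,\pm\iunit\}$, and (as needed) $z_1,z'_1,z_2,z'_2,\ldots\in G$.
    \STATE \textbf{unless} $\theta'\leq\theta<(|f(x)|+|f(u)|)/2$, return.\label{line:filter}
    \STATE Put $y=uz_1x^{-1}z_1^{-1}$ and query $f(y)$. Write $X(z)=\frac12\Re\bigl[\omega\bigl(f(1)f(yzxz^{-1})-f(x)f(y)\bigr)\bigr]$.\label{line:y}
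    \FOR{$k=1,2,\ldots$}
      \STATE Compute $S_k=\sum_{j\leq k}X(z_j)$ and $S'_k=\sum_{j\leq k}X(z'_j)$ with two more queries.
      \STATE \textbf{if} $S_k\leq\theta$ or $S'_k\leq\theta'$ \textbf{then} return.\label{line:stop}
    \ENDFOR
  \end{algorithmic}
\end{algorithm}

In this subsection, $x$ and $u$ are independent and uniform.
We regard $y$, $X$, $S_k$ and $S'_k$ as defined even when the trial returns early.
For fixed $x$ and $z_1$, the map $u\mapsto y$ is a bijection.
Hence $x,y,z_1,z'_1,z_2,z'_2,\ldots$ are independent and uniform.
Given $(x,y,\omega)$, the two walks therefore have i.i.d.\ steps in $[-1,1]$ with mean
\[
  \mu=\tfrac12\Re[\omega D(x,y)].
\]

For $k\in\{1,2,\ldots,\infty\}$, let $A_k$ be the event that $\theta'\leq\theta$ and that $S_j>\theta$ and $S'_j>\theta'$ for all finite $j\leq k$.
Since $yz_1xz_1^{-1}=u$, we have $S_1\leq(|f(u)|+|f(x)|)/2$.
So $A_k$ implies that the trial passes Line~\ref{line:filter}.
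Thus $A_k$ is exactly the event that the trial survives $k$ rounds, and $A_\infty$ is the event that it never returns.
Given $(x,y,\omega)$, the pairs $(\theta,(S_j))$ and $(\theta',(S'_j))$ are independent and identically distributed.
By symmetry, the condition $\theta'\leq\theta$ costs a factor of $1/2$, so
\begin{equation}\label{eq:survival}
  \Pr[A_k\mid x,y,\omega]=p_k^2/2,
\end{equation}
where $p_k$ is as in Lemma~\ref{lem:walk} and $p_\infty=\mu^+$.

\begin{lemma}\label{lem:cost}
  Suppose $f\in\caP$, and let $T$ be the number of queries made by the trial.
  For every integer $Q\geq1$, we have $\E[\min\{T,Q\}]\leq\sigma^2(2+\ln Q)$.
\end{lemma}
\begin{proof}
  Since $D=0$, we have $\mu=0$, and $f(x)f(y)$ is the mean of $f(1)f(yzxz^{-1})$ over $z$.
  Hence $\E_z[X(z)^2]\leq\frac14\E_z|f(yzxz^{-1})|^2$, and the average of the right side over $y$ is $\sigma^2/4$.
  Lemma~\ref{lem:walk} and~\eqref{eq:survival} give $\Pr[A_k]\leq\sigma^2/(8k)$.
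  The trial passes Line~\ref{line:filter} with probability $\frac12\E[((|f(x)|+|f(u)|)/2)^2]\leq\sigma^2/2$.
  It then makes three queries, and two more after each round that it survives.
  Therefore
  \[
    \E[\min\{T,Q\}]\leq\frac{3\sigma^2}{2}+2\sum_{k=1}^Q\frac{\sigma^2}{8k}\leq\sigma^2(2+\ln Q).\qedhere
  \]
\end{proof}

The next lemma says that, on a separated input, the trial runs forever often enough, and not merely because of a few exceptional values of $x$ or $u$.

\begin{lemma}\label{lem:detect}
  Suppose $f$ is $\epsilon$-separated.
  There is a function $W$ of $x$, $u$ and the random choices of the trial such that $0\leq W\leq\one_{A_\infty}$ and
  \[
    \E[W]\geq\frac{\sigma^2\epsilon^2}{200},\qquad
    \E[W\mid x]\leq\frac{\sigma^2}{8},\qquad
    \E[W\mid u]\leq\frac{\sigma^2}{8}.
  \]
\end{lemma}
\begin{proof}
  Take $\alpha,\beta$ from Lemma~\ref{lem:operator}.
  Put $\kappa=\sigma\epsilon/2$ and $\Theta(x,y)=|\alpha(x)\beta(y)|$, so that $\E[\Theta^2]=1$ and $\E[|D|\Theta]\geq\kappa$.
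  Define
  \[
    w(x,y)=\min\Bigl\{1,\frac{\kappa\Theta(x,y)}{|D(x,y)|}\Bigr\},\qquad W=w(x,y)\one_{A_\infty},
  \]
  with $w=1$ where $D=0$.
  The four values of $(\Re[\omega D])^+$ have squares summing to $|D|^2$.
  So~\eqref{eq:survival} gives
  \begin{equation}\label{eq:forever}
    \Pr[A_\infty\mid x,y]=|D(x,y)|^2/32.
  \end{equation}
  For $a,b\geq0$, we have $a\min\{a,b\}\geq ab-b^2/4$.
  Hence
  \[
    \E[W]=\frac1{32}\E\bigl[|D|\min\{|D|,\kappa\Theta\}\bigr]
    \geq\frac1{32}\Bigl(\kappa^2-\frac{\kappa^2}{4}\Bigr)\geq\frac{\sigma^2\epsilon^2}{200}.
  \]

  For each $x$, the triangle inequality gives $\|D(x,\cdot)\|_2\leq2\sigma$.
  With~\eqref{eq:forever}, this yields $\E[W\mid x]\leq\sigma^2/8$.

  Finally, $A_\infty$ requires the second walk to stay above $\theta'$ forever.
  Given $(x,u,z_1,\omega)$, this has probability $\mu^+\leq|D(x,y)|/2$ by Lemma~\ref{lem:walk}.
  Given $u$, each of $x$ and $y$ is uniform.
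  By the Cauchy--Schwarz inequality,
  \[
    \E[W\mid u]\leq\frac12\E\bigl[w|D|\bigm| u\bigr]
    \leq\frac{\kappa}{2}\E\bigl[|\alpha(x)\beta(y)|\bigm| u\bigr]\leq\frac{\kappa}{2}\leq\frac{\sigma^2}{8}.\qedhere
  \]
\end{proof}

\subsection{Proof of Theorem~\ref{the:main}}

\begin{algorithm}[t!]
  \caption{(Tester for $\caP$)}
  \label{alg:main}
  \begin{algorithmic}[1]
    \STATE Put $m=\lceil4000/\epsilon^2\rceil$ and $Q=\lceil100\,m\ln m\rceil$.
    \STATE Draw $v_i,x_i,u_i\in G$ independently for $i\in\bbZ_m$. Query $f$ at these points and at $1$.
    \STATE Put $s=\frac1m\sum_i|f(v_i)|^2$. \textbf{if} $s<\epsilon^2$ \textbf{then} accept. Otherwise put $\ell=\lceil1/s\rceil$.
    \FOR{$i\in\bbZ_m$ and $j\in[\ell]$}
      \STATE Run $\mathrm{Trial}(x_i,u_{i+j})$ with fresh randomness. Reject at once if the total number of queries made by the trials exceeds $Q$.
    \ENDFOR
    \STATE Accept.
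  \end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:main} makes at most $3m+Q+2=O(\epsilon^{-2}\log(1/\epsilon))$ queries.
Note that $\ell\leq m$, and that $s$ is independent of the $x_i$ and $u_i$.
Since $|f|\leq1$, we have $\Var[s]\leq\sigma^2/m$, and Chebyshev's inequality gives
\begin{equation}\label{eq:norm}
  \Pr[|s-\sigma^2|>\sigma^2/2]\leq\frac{4}{m\sigma^2}.
\end{equation}
In the analysis, we imagine that all $m\ell$ trials are run regardless of the budget.
The theorem follows from the next two lemmas.

\begin{lemma}\label{lem:completeness}
  If $f\in\caP$, then Algorithm~\ref{alg:main} accepts with probability at least $9/10$.
\end{lemma}
\begin{proof}
  The event $\epsilon^2\leq s<\sigma^2/2$ is possible only if $\sigma^2>2\epsilon^2$, and then it has probability at most $1/2000$ by~\eqref{eq:norm}.
  Outside this event, either we accept immediately or $\ell\sigma^2\leq3$.
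  Condition on a value of $s$ of the latter kind, and let $T_e$ be the number of queries in trial $e$.
  Rejection implies $\sum_e\min\{T_e,Q\}\geq Q$.
  By Lemma~\ref{lem:cost} and Markov's inequality, this has probability at most $3m(2+\ln Q)/Q$.
  As $m\geq4000$, we have $Q\leq m^2$ and $2+\ln Q\leq3\ln m$, so the probability is at most $9/100$.
\end{proof}

\begin{lemma}\label{lem:soundness}
  If $f$ is $\epsilon$-separated, then Algorithm~\ref{alg:main} rejects with probability at least $9/10$.
\end{lemma}
\begin{proof}
  Since $\sigma^2\geq4\epsilon^2$, inequality~\eqref{eq:norm} shows that $\sigma^2/2\leq s\leq3\sigma^2/2$ except with probability $1/4000$.
  Condition on such an $s$.
  Then the trials are run, and $1/\ell\leq3\sigma^2/2$.

  Let $W_e$ be the variable of Lemma~\ref{lem:detect} for trial $e$, let $p=\E[W_e]$, and let $Z=\sum_eW_e$.
  If $Z>0$, then some trial never returns and we reject.
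  The trials are distinct edges of an $\ell$-regular bipartite graph between the indices of the $x_i$ and those of the $u_i$.
  Variables on disjoint edges are independent.
  If two distinct edges $e,e'$ share the vertex of $x_i$, then $W_e$ and $W_{e'}$ are independent given $x_i$, so
  \[
    \E[W_eW_{e'}]=\E\bigl[\E[W_e\mid x_i]^2\bigr]\leq p\sigma^2/8.
  \]
  The same holds if they share the vertex of some $u_i$.
  Each edge meets fewer than $2\ell$ others, and $\E[W_e^2]\leq p$.
  Thus $\Var[Z]\leq m\ell p\,(1+\ell\sigma^2/4)$, and Chebyshev's inequality gives
  \[
    \Pr[Z=0]\leq\frac{1/\ell+\sigma^2/4}{mp}\leq\frac{350}{m\epsilon^2}<\frac{9}{100}.\qedhere
  \]
\end{proof}

\section{Removing the Logarithm for Functions of Large Norm}\label{sec:large-norm}

Since $\|\nchi_\varphi\|_2=1/d_\varphi$, the following theorem covers the normalized characters of dimension up to $\epsilon^{-1/5}$.

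\begin{theorem}\label{the:large-norm}
  Under the promise $\|f\|_2\geq\epsilon^{1/5}$, the property $\caP$ is testable with $O(\epsilon^{-2})$ queries.
\end{theorem}

We first run Algorithm~\ref{alg:main} at low precision.
We then use the integrality of character values to rule out errors that are small but frequent.
The remaining errors are large enough to be found by a crude reconstruction of the character.

Let $n=|G|$ and $\zeta=\exp(2\pi\iunit/n)$.
For $k\in\bbZ_n^\times$, let $\gamma_k$ be the automorphism of $\mathbb{Q}(\zeta)$ that sends $\zeta$ to $\zeta^k$.
Let $R_d$ be the set of sums of $d$ powers of $\zeta$.
Considering eigenvalues shows that a character $\chi$ of dimension $d$ satisfies $\chi(x)\in R_d$ and $\chi(x^k)=\gamma_k(\chi(x))$.
Given $d$ and $c\neq0$, call $(x,k)\in G\times\bbZ_n^\times$ \emph{good} if $f(x)/c\in R_d$ and $f(x^k)/c=\gamma_k(f(x)/c)$, and \emph{bad} otherwise.

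\begin{lemma}\label{lem:galois}
  Let $\chi$ be a character of dimension $d$, let $0<|c|\leq1/d$, and put $h=f-c\chi$.
  Let $b_1$ be the fraction of bad pairs, and let $b_2$ be the density of $B=\{x:|h(x)|>|c|/2\}$.
  Then $\|h\|_2^2\leq6(b_1+b_2)$.
\end{lemma}
\begin{proof}
  Fix $x$ with $h(x)\neq0$.
  We claim that $\Pr_k[(x,k)\text{ is bad or }x^k\in B]\geq3|c|^2/16$.
  This is clear if $f(x)/c\notin R_d$.
  Otherwise $\xi=h(x)/c$ is a nonzero element of $\bbZ[\zeta]$, so $\prod_k\gamma_k(\xi)$ is a nonzero integer.
  The AM--GM inequality gives $\E_k|\gamma_k(\xi)|^2\geq1$.
  As $|\gamma_k(\xi)|\leq2d\leq2/|c|$, we get $\Pr_k[|\gamma_k(\xi)|>1/2]\geq3|c|^2/16$.
  The claim follows because $h(x^k)=c\gamma_k(\xi)$ whenever $(x,k)$ is good.

  Each map $x\mapsto x^k$ permutes $G$, so averaging the claim gives $b_1+b_2\geq\frac{3}{16}|c|^2\Pr_x[h(x)\neq0]$.
  Since $|h|\leq2$,
  \[
    \|h\|_2^2\leq\frac{|c|^2}{4}\Pr_x[h(x)\neq0]+4b_2\leq\frac43(b_1+b_2)+4b_2\leq6(b_1+b_2).\qedhere
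  \]
\end{proof}

\begin{algorithm}[t!]
  \caption{(Tester for $\caP$ when $\|f\|_2\geq\epsilon^{1/5}$)}
  \label{alg:large-norm}
  \begin{algorithmic}[1]
    \STATE Run Algorithm~\ref{alg:main} with parameter $\eta=\epsilon^{2/5}/100$, and reject if it rejects.\label{line:coarse}
    \STATE Let $\widehat\sigma^2$ be the mean of $|f|^2$ on $\lceil100/\eta^2\rceil$ random points. Let $d$ be an integer nearest to $|f(1)|/\widehat\sigma$, and put $c=f(1)/d$. Reject if either division is by zero.
    \STATE Draw $\lceil15/\epsilon^2\rceil$ pairs $(x,k)$, and reject if one of them is bad.\label{line:galois}
    \STATE Draw $x_1,\ldots,x_t,y_1,\ldots,y_t,z_1,\ldots,z_K\in G$, where $t=\lceil20/\epsilon\rceil$ and $K=\Theta(\epsilon^{-4/5}\log(1/\epsilon))$.
    \STATE For $i,j\in[t]$, put $F_{ij}=\frac{d}{\overline{c}K}\sum_{l\in[K]}f(x_iz_l)\overline{f(y_jz_l)}$.
    \STATE \textbf{if} $|F_{ij}-f(x_iy_j^{-1})|>|c|/4$ for some $i,j$ \textbf{then} reject, \textbf{else} accept.\label{line:grid}
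  \end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{the:large-norm}]
  Algorithm~\ref{alg:large-norm} makes $O(\eta^{-2}\log(1/\eta)+\epsilon^{-2}+tK+t^2)=O(\epsilon^{-2})$ queries.
  The promise gives $\eta\leq\sigma^2/100$.
  If $f$ is $\eta$-separated, then Line~\ref{line:coarse} rejects with probability at least $9/10$.
  So assume that $\|f-g_\varphi\|_2<2\eta$ for some $\varphi$.
  If $f\in\caP$, choose $\varphi$ with $f=g_\varphi$.
  Put $h=f-g_\varphi$ and $r=\|g_\varphi\|_2=|f(1)|/d_\varphi$.
  Then $|r-\sigma|\leq2\eta$, so $0.98\sigma\leq r\leq1.02\sigma$, and $d_\varphi\leq1/r$.

  We have $|\widehat\sigma-\sigma|\leq|\widehat\sigma^2-\sigma^2|/\sigma$.
  By Chebyshev's inequality, this is at most $\eta$ with probability at least $0.99$.
  In that case,
  \[
    \Bigl|\frac{|f(1)|}{\widehat\sigma}-d_\varphi\Bigr|=\frac{d_\varphi|r-\widehat\sigma|}{\widehat\sigma}\leq\frac{3\eta}{r\widehat\sigma}<\frac12.
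  \]
  Hence $d=d_\varphi$, $g_\varphi=c\chi_\varphi$ and $|c|=r$.
  We condition on this.

  Let $F(x,y)=(d/\overline c)\E_z[f(xz)\overline{f(yz)}]$.
  By~\eqref{eq:convolution}, replacing $f$ with $g_\varphi$ in this expression gives $g_\varphi(xy^{-1})$.
  So the Cauchy--Schwarz inequality yields
  \[
    |F(x,y)-g_\varphi(xy^{-1})|\leq r^{-2}\|h\|_2(\sigma+r)\leq r/8.
  \]
  For fixed $x,y$, the variable $f(xz)\overline{f(yz)}$ has modulus at most $1$ and second moment at most $\sigma^2$.
  Apply Bernstein's inequality to its real and imaginary parts with deviation $r^3/16$.
  This gives $\Pr[|F_{ij}-F(x_i,y_j)|>r/8]\leq4\exp(-\Omega(K\sigma^4))$.
  Since $\sigma^4\geq\epsilon^{4/5}$, a large enough constant in $K$ ensures that, with probability at least $0.99$,
  \begin{equation}\label{eq:grid}
    |F_{ij}-g_\varphi(x_iy_j^{-1})|\leq r/4\quad\text{for all }i,j\in[t].
  \end{equation}

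  If $f\in\caP$, then all pairs are good, and~\eqref{eq:grid} makes Line~\ref{line:grid} accept.
  The total error probability is at most $0.12$.

  If $f$ is $\epsilon$-far from $\caP$, then $\|h\|_2^2\geq4\epsilon^2$, so Lemma~\ref{lem:galois} gives $\max\{b_1,b_2\}\geq\epsilon^2/3$.
  If $b_1\geq\epsilon^2/3$, then Line~\ref{line:galois} rejects with probability at least $1-e^{-5}$.
  Suppose $b_2\geq\epsilon^2/3$.
  The $t^2$ points $x_iy_j^{-1}$ are uniform and pairwise independent, so they all miss $B$ with probability at most $1/(t^2b_2)<0.01$.
  If one of them lies in $B$ and~\eqref{eq:grid} holds, then Line~\ref{line:grid} rejects.
\end{proof}

\section{Testing Unitary Equivalence}\label{sec:unitary}

We now turn to functions $f,g:G\to\bbD(d)$.

\begin{theorem}\label{the:unitary}
  Unitary equivalence of $f$ to a known function $g$ is testable with $2d-2+\lceil2/\epsilon^2\rceil$ queries.
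  If $g$ is also given by queries, it is testable with $\lceil6d/\epsilon^2\rceil$ queries to each function.
  Both testers are non-adaptive and have one-sided error.
\end{theorem}

Call $T\subseteq G$ \emph{consistent} if some unitary $U$ satisfies $f(x)=Ug(x)U^*$ for all $x\in T$.
Both testers query a set and accept if and only if it is consistent.
Let $\caA_T$ be the algebra generated by $I$ and the matrices $g(x),g(x)^*$ for $x\in T$.
We show that these algebras can grow only a few times, and that a far input forces them to keep growing.

\begin{lemma}\label{lem:chain}
  A chain of $*$-subalgebras of $M_d(\bbC)$ containing $I$ has at most $2d-2$ strict inclusions.
\end{lemma}
\begin{proof}
  Such an algebra $\caA$ is isomorphic to $\bigoplus_iM_{n_i}(\bbC)$ with $\sum_in_i\leq d$.
  Put $\Phi(\caA)=\sum_i(2n_i-1)$, which lies in $[2d-1]$.
  Suppose $\caA\subseteq\caB\cong\bigoplus_jM_{m_j}(\bbC)$.
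  Let $\Lambda_{ji}$ be the multiplicity of the $i$-th simple $\caA$-module in the $j$-th simple $\caB$-module.
  Then $m_j=\sum_i\Lambda_{ji}n_i$, and no row or column of $\Lambda$ is zero.
  Hence
  \[
    \Phi(\caB)=\sum_i\Bigl(\sum_j\Lambda_{ji}\Bigr)(2n_i-1)+\sum_j\Bigl(\sum_i\Lambda_{ji}-1\Bigr)\geq\Phi(\caA).
  \]
  Equality forces $\Lambda$ to be a permutation matrix, in which case $\dim\caA=\dim\caB$.
  So $\Phi$ increases at every strict inclusion.
\end{proof}

\begin{lemma}\label{lem:progress}
  Suppose $f$ is $\epsilon$-far from being unitary equivalent to $g$, and $T$ is consistent.
  With probability at least $\epsilon^2$ over $x\in G$, either $g(x)\notin\caA_T$ or $T\cup\{x\}$ is inconsistent.
\end{lemma}
\begin{proof}
  Let $U$ witness the consistency of $T$.
  Since $\|f(x)-Ug(x)U^*\|_F\leq2$ and $\dist(f,UgU^*)\geq\epsilon$, we have $f(x)\neq Ug(x)U^*$ with probability at least $\epsilon^2$.
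  Take such an $x$, and suppose that $g(x)\in\caA_T$ and that $V$ witnesses the consistency of $T\cup\{x\}$.
  The unitary matrix $V^*U$ commutes with $g(y)$, and hence with $g(y)^*$, for all $y\in T$.
  It therefore commutes with $g(x)$.
  This gives $Ug(x)U^*=Vg(x)V^*=f(x)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:unitary}]
  If $f$ and $g$ are unitary equivalent, then every set is consistent.
  So suppose that $f$ is $\epsilon$-far.

  When $g$ is known, start with $T=\emptyset$ and add points $x$ with $g(x)\notin\caA_T$ until none remain.
  This uses no query, and $|T|\leq2d-2$ by Lemma~\ref{lem:chain}.
  Query $f$ on $T$ and on $\lceil2/\epsilon^2\rceil$ random points.
  By Lemma~\ref{lem:progress}, the queried set is consistent with probability at most $(1-\epsilon^2)^{2/\epsilon^2}<1/3$.

  When $g$ is unknown, query both functions on random points.
  While the sample is consistent, each new point enlarges the algebra or destroys consistency with probability at least $\epsilon^2$.
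  By Lemma~\ref{lem:chain}, the expected number of points until inconsistency is at most $(2d-1)/\epsilon^2$.
  Markov's inequality completes the proof.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

The bounds in this section hold for adaptive testers.
We write $q$ for the number of queries and assume that the queried points are distinct.

\begin{theorem}\label{the:lower-character}
  If $|G|\geq1/\epsilon^2$, then testing $\caP$ requires $1/(9\epsilon^2)$ queries, even for functions with $\|f\|_2=1$.
  On $G=\bbZ_3^n\rtimes\bbZ_2$, where $\bbZ_2$ acts by negation, a one-sided error tester for $\caP$ requires $n$ queries.
\end{theorem}
\begin{proof}
  The squared $L_2$ distance from $f$ to the multiples of $\chi_\varphi$ is $\|f\|_2^2-|\langle f,\chi_\varphi\rangle|^2$.

  For the first claim, let $S$ be a random subset of size $\lceil2\epsilon^2|G|\rceil$.
  Its density $\delta$ lies in $[2\epsilon^2,3\epsilon^2]$.
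  The function $f=1-2\cdot\one_S$ has norm $1$, and its coefficient on the trivial character is $1-2\delta$.
  Since $(1-2\delta)^2>1/2$, this is its largest coefficient.
  As $1-(1-2\delta)^2\geq2\delta\geq4\epsilon^2$, the function $f$ is $\epsilon$-far from $\caP$.
  A tester behaves identically on $f$ and on the constant $1\in\caP$ unless its run on the constant meets $S$.
  That has probability at most $q\delta$, so $q\delta\geq1/3$.

  For the second claim, let $A=\bbZ_3^n$ and $f=\one_A$.
  This is the average of the two linear characters of $G/A$, so $f$ is $1/4$-far from $\caP$.
  Suppose $q<n$.
  There is a set $T$ of at most $q$ points such that, with positive probability, the tester queries exactly $T$ and rejects $f$.
  Choose a nontrivial linear character $\lambda$ of $A$ that equals $1$ on $T\cap A$.
  Since $\lambda\neq\overline\lambda$, it induces an irreducible representation of $G$.
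  The normalized character of this representation is $\Re\lambda$ on $A$ and $0$ elsewhere.
  It belongs to $\caP$ and agrees with $f$ on $T$, so it too is rejected with positive probability.
\end{proof}

\begin{theorem}\label{the:lower-unitary}
  For all $d$ and $\epsilon$, there are $G$ and $g:G\to\bbD(d)$ such that testing unitary equivalence to the known function $g$ requires $\Omega(\sqrt d/\epsilon+1/\epsilon^2)$ queries.
  If $g$ is also given by queries, then $\Omega(d/\epsilon^2)$ queries are required on every sufficiently large group.
\end{theorem}
\begin{proof}
  Let $E_{ij}$ denote the matrix units.

  \emph{Known $g$, with $d\leq1/\epsilon^2$.}
  Take $|G|\geq1/\epsilon^2$, $g=0$ and $f=\one_SE_{11}$, where $S$ is a random set of size $\lceil4\epsilon^2|G|\rceil$.
  Then $f$ is $\epsilon$-far, and the argument above gives $q\geq1/(15\epsilon^2)$.
  This suffices because $\sqrt d/\epsilon\leq1/\epsilon^2$.

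  \emph{Known $g$, with $d>1/\epsilon^2$.}
  Take $G=\bbZ_d$, identified with $[d]$, and $g(x)=E_{xx}$.
  A yes-instance is $f(x)=E_{\pi(x)\pi(x)}$ for a random permutation $\pi$.
  To get a no-instance, also choose $k=\lceil4\epsilon^2d\rceil\leq5\epsilon^2d$ random disjoint pairs $(x,x')$, and overwrite $f(x')$ with $f(x)$.
  For every unitary $U$, each such pair satisfies
  \[
    \|f(x)-Ug(x)U^*\|_F^2+\|f(x')-Ug(x')U^*\|_F^2\geq\tfrac12\|g(x)-g(x')\|_F^2=1,
  \]
  so the no-instance is $\epsilon$-far.
  A fixed set of $q$ points contains a chosen pair with probability at most $k\binom q2/\binom d2\leq5\epsilon^2q^2/d$.
  If it contains none, its answers are distributed as in a yes-instance.
  Hence every transcript is at least $1-5\epsilon^2q^2/d$ times as likely for a no-instance as for a yes-instance.
  The acceptance probabilities force $5\epsilon^2q^2/d\geq1/2$.
  So $q=\Omega(\sqrt d/\epsilon)$, which suffices because $\sqrt d/\epsilon>1/\epsilon^2$.

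  \emph{Unknown $g$.}
  Put $\delta=4\epsilon^2$.
  Independently for each $x$, with probability $\delta$ set $g(x)=E_{ij}$ for a random $(i,j)\in[d]^2$, and otherwise set $g(x)=f(x)=0$.
  Where $g(x)=E_{ij}$, a yes-instance has $f(x)=s_is_jE_{ij}$ for a single random $s\in\{\pm1\}^d$.
  A no-instance has $f(x)=\pm E_{ij}$ with an independent random sign for each $x$.
  For every unitary $U$,
  \[
    \E_x\|f(x)-Ug(x)U^*\|_F^2\geq2\Pr_x[g(x)\neq0]-2\sum_{i,j}\Bigl|\E_x[f(x)_{ij}]\Bigr|.
  \]
  For a no-instance, the right side tends to $2\delta$ in probability as $|G|\to\infty$.
  So on a large group the no-instance is $\epsilon$-far with probability at least $0.99$.

  Let each query reveal both $f(x)$ and $g(x)$, and view the revealed pairs $(i,j)$ as edges of a multigraph on $[d]$.
  The signs $s_is_j$ on the edges of a forest are independent and uniform.
  Thus a transcript whose edges form a forest has the same probability under both distributions.
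  The revealed values of $g$ are i.i.d.\ however the queries are chosen, and each gives a specified edge with probability at most $2\delta/d^2$.
  Counting loops and parallel edges as cycles, the expected number of cycles is at most $\sum_{k\geq1}q^kd^k(2\delta/d^2)^k$.
  For $q\leq d/(20\delta)$ this is at most $1/9$, so the two acceptance probabilities differ by at most $1/9$.
  A tester must make them differ by at least $1/3-0.01$.
  Hence $q>d/(80\epsilon^2)$.
\end{proof}

\end{document}
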